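# Fisher Information in One-Bit Correlation Estimation: A Proof of the Amari–Kobayashi Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals hold correlated binary strings of length $n$, and each sends one bit to a statistician who must estimate the correlation $\rho$. Amari and Kobayashi conjectured that the Fisher information of the two bits is largest when both terminals send the parity of a common set of positions. Earlier work covers balanced encoders, and identical encoders when $\rho\ge0$. We prove the conjecture for every $n$, every $\rho$ and every pair of encoders, deterministic or randomized. The maximum is $\max_{1\le k\le n}k^2\rho^{2k-2}/(1-\rho^{2k})$, and we characterize the pairs that attain it. Our formulation resembles the sampling matrix framework of Tune and Veitch, with the noise acting as packet sampling and the Fourier spectrum as a signed flow size distribution. The argument extends to reversible Markov processes, for which two binary readings carry at most $0.1619\ldots$ units of Fisher information about the logarithm of the time between them. We also give a closed-form estimator that attains the bound for binary strings asymptotically.

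## I. Introduction

The correlation of two data sets stored in different places cannot be learned from either one alone. When communication is scarce each site must summarize its data, and we would like to know which summaries retain the most Fisher information. This is a basic question of multiterminal inference, surveyed by Han and Amari [1].

The standard test case is a pair of uniform binary strings with coordinatewise correlation $\rho$. Amari [2] showed that sending the first few symbols is not always the best use of a bit budget. Hadar et al. [3] found the minimax risk for long interactive exchanges, and Cung et al. [4] studied truncation within the class of linear encoders. For the smallest budget, one bit per terminal, Amari and Kobayashi conjectured that parities are optimal (see [5]). In other words, the Fisher information should never exceed

$$
J_n^*(\rho)=\max_{1\le k\le n}J_k(\rho),\qquad J_k(\rho)=\frac{k^2\rho^{2k-2}}{1-\rho^{2k}}. \tag{1}
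$$

The closest work we know is that of Chen, Watanabe and Yu [5]. They prove the bound when both encoders are balanced, and when the encoders are identical and $\rho\ge0$. Earlier, Pichler, Piantanida and Matz [6] solved the corresponding problem for mutual information, where a single coordinate is optimal. We describe these two papers from memory, and no proof below relies on them. To our knowledge the general conjecture has remained open. Its difficulty is that two different, biased encoders can make one of the four outcomes very rare, and the Fisher information divides by the probability of that outcome.

There is a parallel with the work of Tune and Veitch [7] on traffic sampling, which builds on Ribeiro et al. [8]. They describe a sampling scheme by a matrix acting on the flow size distribution. They keep the outcome in which a flow *evaporates*, meaning that none of its packets is sampled. The likelihood is then linear, and schemes can be ranked through explicit expressions for the Fisher information. Our problem has the same structure. Sets of coordinates are the flows, the noise is packet sampling, and the correlation of the two bits is exactly the evaporated mass. The new feature is that the size distribution can have negative entries.

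Our main contribution is a proof of the full conjecture, with its equality cases (Theorem 7). The key observation is that one signed size distribution must yield valid probabilities at *every* sampling rate. An outcome that is rare at the true rate therefore cannot change quickly there, and this compensates for the small denominator. Our second contribution carries the bound over to reversible Markov processes, and so to Gaussian and non-binary sources (Theorem 9).

Section II sets up the framework and computes the Fisher information. Section III describes some encoding methods, and Section IV compares all pairs of encoders with parity. Section V treats other sources and Section VI gives an estimator. We conclude in Section VII. The central inequality is proved in the appendices.

## II. The Sampling Framework

In this section we reduce a pair of encoders to a signed size distribution and two scalars, and express the Fisher information through them.

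### A. The Source Model

Let $(X_i,Y_i)$, $1\le i\le n$, be independent pairs. Each of $X_i,Y_i$ is uniform on $\{-1,1\}$, and $\mathbb E[X_iY_i]=\rho\in(-1,1)$.

An *encoder* is a function from $\{-1,1\}^n$ to $[0,1]$. Given $X$ and $Y$, the terminals send independent bits $U$ and $V$, equal to 1 with probabilities $f(X)$ and $g(Y)$. Deterministic encoders are those with values in $\{0,1\}$. We write $P_\rho(u,v)$ for the law of $(U,V)$. Its Fisher information is

$$
J(\rho;f,g)=\sum_{u,v}\frac{(\partial_\rho P_\rho(u,v))^2}{P_\rho(u,v)}.
$$

Put $a=\mathbb Ef$, $b=\mathbb Eg$, $\bar a=1-a$ and $\bar b=1-b$. If $a$ or $b$ is 0 or 1, then $P_\rho$ does not depend on $\rho$ and $J=0$. We therefore assume $0<a,b<1$. All four outcomes then have positive probability, because every pair of strings does. Let $\sigma=\sqrt{a\bar ab\bar b}$.

### B. Noise as Packet Sampling

For $0\le\rho<1$ we can produce $Y$ from $X$ by sampling each coordinate independently with probability $p=1-\rho$ and redrawing the sampled ones uniformly. Regard a set $S$ of $k$ coordinates as a flow of $k$ packets. Exactly $j$ of them are sampled with probability

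$$
b_{jk}=\binom kj p^j\rho^{k-j}.
$$

These are the entries of the packet sampling matrix $\mathbf B$ of [7]. The parity $\chi_S(x)=\prod_{i\in S}x_i$ is preserved if the flow evaporates, and is replaced by a fair coin otherwise.

Let $\hat f(S)=\mathbb E[f(X)\chi_S(X)]$. The *signed size distribution* of the pair is

$$
\theta_k=\frac1\sigma\sum_{|S|=k}\hat f(S)\hat g(S),\qquad 1\le k\le n.
$$

**Proposition 1.** *For $-1\le\rho\le1$ we have $P_\rho(1,1)=ab+\sigma c(\rho)$, where*

$$
c(\rho)=\sum_{k=1}^n\theta_k\rho^k.
$$

*For $0\le\rho<1$, the sampled distribution $\mathbf d=\mathbf B\boldsymbol\theta$ satisfies $d_0=c(\rho)$ and $d_1=p\,c'(\rho)$.*

*Proof.* Expand $f$ and $g$ in $P_\rho(1,1)=\mathbb E[f(X)g(Y)]$. The expectation $\mathbb E[\chi_S(X)\chi_T(Y)]$ is $\rho^{|S|}$ if $S=T$ and zero otherwise. The last claim follows from $b_{0k}=\rho^k$ and $b_{1k}=kp\rho^{k-1}$. ∎

Thus $c$, the correlation coefficient of $U$ and $V$, is the mass of evaporated flows. It is linear in $\boldsymbol\theta$.

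### C. The Fisher Information of a Pair

Define

$$
t=\frac{\min(a\bar b,\bar ab)}\sigma,\qquad r=\frac{\min(ab,\bar a\bar b)}\sigma .
$$

The two numbers in each minimum have product $\sigma^2$, so $t,r\in(0,1]$. The marginals of $P_\rho$ do not depend on $\rho$. Its four probabilities are therefore, in some order,

$$
\sigma(t-c),\quad \sigma(1/t-c),\quad \sigma(r+c),\quad \sigma(1/r+c). \tag{2}
$$

**Proposition 2.** *With $c=c(\rho)$ and $c'=c'(\rho)$,*

$$
J(\rho;f,g)=\frac{c'^2\,(1-c^2)}{(t-c)(1/t-c)(r+c)(1/r+c)}. \tag{3}
$$

*If $c\ge0$, then*

$$
J(\rho;f,g)\le\frac{c'^2}{Q},\qquad Q=\frac{1+c}{1-c}\,(t-c)(1/t-c). \tag{4}
$$

*When $c>0$ and $c'\ne0$, equality in (4) holds only if $r=1$.*

*Proof.* Let $\alpha=t+1/t$ and $\beta=r+1/r$. The probabilities (2) sum to one, so $\sigma(\alpha+\beta)=1$. Each has derivative $\pm\sigma c'$, which gives

$$
J=\sigma c'^2\left[\frac{\alpha-2c}{1-\alpha c+c^2}+\frac{\beta+2c}{1+\beta c+c^2}\right].
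$$

Over a common denominator, the bracket has numerator $(\alpha+\beta)(1-c^2)$. This proves (3). For $c\ge0$ we have $1+\beta c+c^2\ge(1+c)^2$, strictly if $c>0$ and $r<1$. ∎

Replacing $g$ by $1-g$ preserves $J$ and changes the sign of $c$. Hence we can always arrange that $c\ge0$ at the true parameter.

### D. The Constraints

Our upper bound uses only two properties of $\boldsymbol\theta$.

**Lemma 3.** *We have (i) $\sum_k|\theta_k|\le1$, and (ii) $c(z)\le t$ for every $z\in[0,1]$.*

*Proof.* By the Cauchy–Schwarz inequality and Parseval's identity,

$$
\sigma\sum_k|\theta_k|\le\sqrt{\operatorname{Var}f\,\operatorname{Var}g}\le\sigma. \tag{5}
$$

The last step uses $f^2\le f$ and $g^2\le g$. For (ii), note that $\sigma(t-c(z))$ is one of the probabilities of $P_z$. ∎

**Remark 4.** It is not enough to impose (ii) at the true parameter and at the endpoints. Take $t=1/2$ and $c(z)=\frac34z-\frac14z^4$. Then (i) holds, $c(0)=0$ and $c(1)=t$. However, $c$ crosses the level $t$ with positive slope inside $(0,1)$, and (3) is unbounded just before the crossing.

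## III. The Encoding Methods

We now describe four methods. The first three have $t=r=1$, so that $J=c'^2/(1-c^2)$.

### A. Truncation

Each terminal sends its first symbol. Then $\theta_1=1$ and $J=J_1(\rho)=1/(1-\rho^2)$. This works well for weak correlation. For strong correlation it is wasteful, since the two bits almost never differ.

### B. Parity

The terminals use $f=g=(1+\chi_S)/2$ with $|S|=k$. Then $\theta_k=1$ and $J=J_k(\rho)$. The size $k$ can be tuned so that the flow neither always nor never evaporates.

More generally, we call $f$ a *level-$k$ encoder* if it is deterministic and $2f-1$ is a linear combination of parities of size exactly $k$. If $f$ is such an encoder and $g\in\{f,1-f\}$, then again $J=J_k(\rho)$.

### C. Majority

Each terminal sends the majority of its first three symbols. Then $\theta_1=3/4$ and $\theta_3=1/4$, giving

$$
J=\frac{9(1+\rho^2)^2}{16-(3\rho+\rho^3)^2}.
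$$

Here two flow sizes are mixed, and the receiver sees only their combined effect.

### D. Guard Band

For an integer $1\le h\le n$, let $f$ be the indicator of $\sum_ix_i\ge h$, and $g$ the indicator of $\sum_iy_i>-h$. The outcome $(1,0)$ requires the strings to differ in at least $h$ places, so

$$
P_\rho(1,0)\le\binom nh\Big(\frac{1-\rho}2\Big)^h. \tag{6}
$$

This outcome is rare, but when it occurs it is strong evidence against a high correlation. The method has $t<1$. Pairs with $t<1$ are the hard case of the conjecture.

## IV. Comparisons

In this section we compare all pairs of encoders with parity. We first normalize the flow sizes so that one inequality covers every $n$ and $\rho$.

### A. Normalization

For $0<\rho<1$ put $s=\ln(1/\rho)$. A flow of size $k$ has *load* $\lambda=ks$, and evaporates with probability $e^{-\lambda}$. In these units

$$
J_k(\rho)=\frac{\varphi(ks)}{(\rho s)^2},\qquad \varphi(\lambda)=\frac{\lambda^2}{e^{2\lambda}-1},\qquad \varphi(0)=0. \tag{7}
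$$

The derivative of $\varphi$ has the sign of the strictly concave function $1-e^{-2\lambda}-\lambda$. Hence $\varphi$ increases up to $\lambda_*=0.7968\ldots$ and decreases afterwards. Its maximum is $\kappa_*=0.1619\ldots$.

We will use the interval $I=[\frac12\ln3,\ \ln3]$. At both of its endpoints $\varphi$ equals

$$
\kappa_0=(\ln3)^2/8=0.1508\ldots,
$$

so $\lambda_*\in I$ and $\varphi\ge\kappa_0$ on $I$.

**Definition 5.** A closed set $\Lambda\subseteq[0,\infty)$ containing a positive number is *regular* if it either meets $I$ or lies entirely on one side of $I$.

The set $\{s,2s,\dots,ns\}$ is always regular, as is $\{s,2s,\dots\}$. Indeed, $ks<\frac12\ln3$ implies $(k+1)s<\ln3$, so these sets cannot jump over $I$.

### B. An Inequality for Signed Size Distributions

The next theorem is the core of the paper. It is proved in Appendix B.

**Theorem 6.** *Let $\Lambda$ be regular and let $K=\max_\Lambda\varphi$. Let $\theta$ be a signed measure on $\Lambda$ with $|\theta|(\Lambda)\le1$, and let $0<t\le1$. Suppose that*

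$$
F(\tau)=\int e^{-\lambda\tau}\,\theta(d\lambda)\le t\qquad\text{for all }\tau\ge0,
$$

*and that $c=F(1)$ satisfies $0\le c<t$. Then $D=-F'(1)$ satisfies*

$$
D^2\le KQ,
$$

*with $Q$ as in (4). Equality requires that $t=1$ and that $\theta$ be a unit point mass at a maximizer of $\varphi$ on $\Lambda$.*

The proof has two parts. A convexity bound suffices unless $c$ is close to $t$. When $c$ is close to $t$, a steep slope would carry $F$ above $t$ at a nearby sampling rate, because $F$ has bounded curvature as a function of $\ln\tau$.

### C. The Optimality of Parity

We can now prove our main result.

**Theorem 7.** *For every $n\ge1$, every $\rho\in(-1,1)$ and all encoders $f,g$,*

$$
J(\rho;f,g)\le J_n^*(\rho)=\max_{1\le k\le n}\frac{k^2\rho^{2k-2}}{1-\rho^{2k}}.
$$

*Equality holds if and only if $f$ is a level-$k$ encoder for some maximizing $k$, and $g\in\{f,1-f\}$. In particular, a parity is optimal.*

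*Proof.* Section III-B shows that the stated pairs give equality.

First let $0<\rho<1$. Complementing $g$ if necessary, assume $c(\rho)\ge0$. The probabilities (2) are positive, so $c(\rho)<t$. Place mass $\theta_k$ at the point $ks$ of $\Lambda=\{s,\dots,ns\}$. Then $F(\tau)=c(\rho^\tau)$ and $D=\rho s\,c'(\rho)$. Lemma 3 supplies the remaining hypotheses of Theorem 6. By (4) and (7),

$$
J\le\frac{D^2}{(\rho s)^2Q}\le\frac K{(\rho s)^2}=J_n^*(\rho).
$$

Suppose equality holds. Then $\theta_k=1$ for some maximizing $k$, so both steps of (5) are equalities. It follows that $f$ and $g$ are deterministic, and that $f-a$ and $g-b$ are positive multiples of each other, spanned by parities of size $k$. Hence $f=g$. Since $c=\rho^k>0$ and $c'>0$, Proposition 2 forces $r=1$, which means $a=1/2$. Thus $f$ is a level-$k$ encoder.

For $\rho<0$, replace $Y$ by $-Y$ and $g(y)$ by $g(-y)$. This reflection either fixes or complements a level-$k$ encoder, so the equality cases are unchanged.

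Finally, at $\rho=0$ equation (3) gives $J=\theta_1^2\le1=J_n^*(0)$. If equality holds then, by (5), $f$ is a nonconstant deterministic affine function and $g\in\{f,1-f\}$. An affine function that takes only two values depends on one coordinate, so $f$ is a level-1 encoder. ∎

By (7), the best size for $\rho\neq0$ is one of the two integers on either side of $\lambda_*/\ln(1/|\rho|)$, clipped to $[1,n]$. With $n$ unrestricted, the optimal information is asymptotic to $\kappa_*/(1-\rho)^2$ as $\rho\to1$.

### D. Divergence Comparisons: a Counterexample

Fisher information is the local form of Kullback–Leibler divergence, so one might expect parities to maximize the divergence as well. In general they do not.

**Proposition 8.** *There exist $n$ and $\rho$ for which a guard band pair has larger $\mathrm{KL}(P_0\|P_\rho)$ than every parity pair.*

*Proof.* For $0<\rho<1$, a common parity of size $k$ gives

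$$
\mathrm{KL}(P_0\|P_\rho)=-\tfrac12\ln(1-\rho^{2k})\le\tfrac12\ln\tfrac1{1-\rho}.
$$

Two different parities give zero.

Now take the guard band with $n=h^2$. By the central limit theorem, $P_0(1,0)=\Pr(\sum_iX_i\ge h)^2$ has a positive limit as $h\to\infty$. Fix $h$ with $hP_0(1,0)\ge1$. By (6), as $\rho\to1$,

$$
\mathrm{KL}(P_0\|P_\rho)\ge P_0(1,0)\ln\frac1{P_\rho(1,0)}-\ln4\ge\ln\frac1{1-\rho}-O(1).\qquad∎
$$

**Summary:** Rare outcomes can be very useful for separating two distant values of $\rho$. For Fisher information they never repay their rarity. Bias, unequal encoders and randomization all fail to improve on a common parity of the right size.

## V. Other Sources

Theorem 6 makes no reference to binary strings. Consider a stationary reversible Markov process $(Z_s)_{s\ge0}$ with invariant law $\pi$. We assume that its transition operators on $L^2(\pi)$ are $e^{-sA}$, with $A$ self-adjoint and nonnegative. Let $\Omega$ be the spectrum of $A$ on the functions of mean zero.

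The bits $U$ and $V$ are now produced from $Z_0$ and $Z_s$ by measurable encoders $f$ and $g$. The unknown parameter is the elapsed time $s>0$.

**Theorem 9.** *Suppose that all four outcomes have positive probability at $s$. Then the Fisher information $J(s)$ of $(U,V)$ about $s$ satisfies*

$$
s^2J(s)\le\kappa_*,
$$

*and this constant is best possible. If $s\Omega$ is regular, then $s^2J(s)\le\max_{s\Omega}\varphi$.*

*Proof.* Let $\Pi$ be the spectral resolution of $sA$ on the functions of mean zero, and define

$$
\theta(E)=\sigma^{-1}\langle f-a,\ \Pi(E)(g-b)\rangle .
$$

Applying the Cauchy–Schwarz inequality over any partition of $s\Omega$ shows that $|\theta|(s\Omega)\le1$. At time $\tau s$ the four probabilities are given by (2) with $c=F(\tau)$. Hence $F\le t$ and $F(1)<t$. After complementing $g$ if necessary, $F(1)\ge0$.

The proof of Proposition 2 uses only (2), so it gives $s^2J(s)\le D^2/Q$. Now apply Theorem 6, with $\Lambda=[0,\infty)$ for the first bound and $\Lambda=s\Omega$ for the second. Reading the state of the symmetric two-state chain with $\Omega=\{\lambda_*/s\}$ attains $\kappa_*$. ∎

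**Corollary 10.** *Let $0<\rho<1$, and let each terminal encode its part of $n$ independent pairs $(X_i,Y_i)$ into one bit.*

1. *Suppose $X_i$ has law $\pi$ on a finite alphabet, and $Y_i$ equals $X_i$ with probability $\rho$ and is otherwise redrawn from $\pi$. Then the Fisher information about $\rho$ is at most $J_n^*(\rho)$. This is attained whenever some set of letters has probability $1/2$.*
2. *Suppose $(X_i,Y_i)$ is a standard Gaussian pair with correlation $\rho$. Then the Fisher information about $\rho$ is at most $\sup_{k\ge1}J_k(\rho)$.*

*Proof.* With $\rho=e^{-s}$, these sources come from the coordinate resampling process and the Ornstein–Uhlenbeck process. Their spectra $\Omega$ are $\{1,\dots,n\}$ and $\{1,2,\dots\}$, apart from the trivial case of a degenerate $\pi$. Apply Theorem 9 and (7). For attainment in the first case, recording whether each letter lies in the given set produces the binary source of Section II. ∎

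## VI. A Closed-Form Estimator

The best parity depends on the unknown $\rho$, but a short pilot phase removes this difficulty.

Suppose the binary source is observed in $N$ independent blocks of length $n$, and each terminal sends one bit per block. The encoders applied to a block may be chosen using public randomness and all the bits sent earlier.

We propose the following scheme.

1. Use truncation on the first $\lceil\sqrt N\rceil$ blocks. Let $\tilde\rho$ be the fraction of agreements minus the fraction of disagreements.
2. Choose $k\le n$ to maximize $J_k(\tilde\rho)$, with $k=n$ if $|\tilde\rho|=1$.
3. Use a parity of size $k$ on the remaining blocks, and let $\bar c$ be the same difference of fractions for them.
4. Output $\hat\rho=\bar c$ if $k=1$, and $\hat\rho=\operatorname{sign}(\tilde\rho)\,|\bar c|^{1/k}$ otherwise.

**Theorem 11.** *For every protocol of this kind, the transcript has Fisher information at most $NJ_n^*(\rho)$. For the scheme above, $\sqrt N(\hat\rho-\rho)$ converges in law to a centered normal with variance $1/J_n^*(\rho)$, for every $\rho\in(-1,1)$.*

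*Proof.* Condition on the public randomness. The score of the transcript is a sum of $N$ martingale differences. By Theorem 7 each has conditional variance at most $J_n^*(\rho)$, which proves the first claim.

The pilot $\tilde\rho$ is consistent and each $J_k$ is continuous. So, with probability tending to one, the chosen $k$ maximizes $J_k(\rho)$. If $\rho=0$ this means $k=1$. If $\rho\ne0$, the sign of $\tilde\rho$ is also correct with probability tending to one.

Given the pilot, $\bar c$ is an average of $N-o(N)$ independent signs with mean $\rho^k$. The central limit theorem and the delta method give a normal limit with variance $(1-\rho^{2k})/(k\rho^{k-1})^2=1/J_n^*(\rho)$. ∎

## VII. Conclusions and Future Work

We have proved that parities maximize the Fisher information about a correlation among all pairs of one-bit encoders, and have characterized the optimal pairs. The Fourier expansion reduced the problem to an inequality for signed size distributions. That inequality rests on the validity of the model at all sampling rates at once, and it applies equally to reversible Markov processes.

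Our results concern one bit per terminal per block. We have not determined the best encoders when several bits describe the same block, or when the statistician sees one of the strings in full. We also do not claim that the Gaussian bound is attained, and we do not know whether regularity can be dropped from the second part of Theorem 9.

## Appendix A: Lemmas

### A. A Classical Lemma

The following inequality is usually attributed to Glaeser [9].

**Lemma 12.** *Let $H:\mathbb R\to[0,\infty)$ be twice continuously differentiable, with $H''\le C$ for some $C>0$. Then $H'(0)^2\le2CH(0)$. If $H'(0)\ge0$, it suffices that $H''\le C$ on $(-\infty,0]$.*

*Proof.* Take $u=-H'(0)/C$ in $0\le H(u)\le H(0)+H'(0)u+Cu^2/2$. ∎

### B. Bounds from Convexity

From here on we assume the hypotheses of Theorem 6. Write $\theta=\theta^+-\theta^-$ for the Jordan decomposition and put $m=\theta^+(\Lambda)$. Then $\theta^-(\Lambda)\le1-m$, and

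$$
c=\int e^{-\lambda}\,d\theta,\qquad D=\int\lambda e^{-\lambda}\,d\theta .
$$

The bound on the positive mass in part (i) below follows an idea of Pichler et al. [6]. Part (ii) is in essence the balanced case treated in [5].

**Lemma 13.**

*(i) $c\le m\le(1+t)/2$.*

*(ii) $c^2+D^2/K\le1$. Equality requires $\theta$ to be a unit point mass at a maximizer of $\varphi$ on $\Lambda$.*

*(iii) If $D\ge0$, or if $\Lambda$ lies above $I$, then $c^2+D^2/K\le(1+t)^2/4$.*

*(iv) If $D<0$ and $\Lambda$ does not lie above $I$, then $D^2/K\le\frac34(1-c)^2$.*

*Proof.* (i) We have $c\le\int e^{-\lambda}d\theta^+\le m$. Also $2m-1\le m-\theta^-(\Lambda)=F(0)\le t$.

(ii) Let $\mathbf v(\lambda)=e^{-\lambda}(1,\lambda/\sqrt K)\in\mathbb R^2$. On $\Lambda$ we have $\lambda^2\le K(e^{2\lambda}-1)$, that is, $\|\mathbf v(\lambda)\|\le1$. The bound follows from $(c,D/\sqrt K)=\int\mathbf v\,d\theta$.

No two of the vectors $\mathbf v(\lambda)$ are parallel. Equality therefore forces $\theta=\pm\delta_\lambda$ with $\|\mathbf v(\lambda)\|=1$. Since $0\le c<1$, the sign is positive and $\lambda>0$. Hence $\varphi(\lambda)=K$.

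(iii) If $D\ge0$, each coordinate of $(c,D/\sqrt K)$ lies between zero and the corresponding coordinate of $\int\mathbf v\,d\theta^+$. The latter vector has norm at most $m\le(1+t)/2$.

Now let $D<0$ and $L=\min\Lambda>\ln3$. Then $K=\varphi(L)\ge L^2e^{-2L}$ and $c\le e^{-L}<1/3$. On $\Lambda$ we have $0\le(\lambda-L)e^{-\lambda}\le e^{-L-1}$, so

$$
0>D=Lc+\int(\lambda-L)e^{-\lambda}\,d\theta\ge-e^{-L-1}.
$$

As $L>1$, this gives $c^2+D^2/K\le\frac19+e^{-2}<\frac14$.

(iv) We first show that

$$
\Big(\frac\lambda{e^\lambda+1}\Big)^2\le\tfrac34K\qquad\text{for all }\lambda\in\Lambda. \tag{8}
$$

If $\Lambda$ lies below $I$, the left side equals $\varphi(\lambda)\tanh(\lambda/2)$, which is at most $K/2$. If $\Lambda$ meets $I$, then $K\ge\kappa_0>0.15$. The tangent to $e^\lambda$ at $\ln3$ gives $e^\lambda+1\ge3\lambda$, so the left side is at most $\frac19<\frac34\kappa_0$. This proves (8).

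Next,

$$
1-c\ge\int(1-e^{-\lambda})\,d\theta^++\int(1+e^{-\lambda})\,d\theta^-\ge\int(1+e^{-\lambda})\,d\theta^-.
$$

Since $D<0$, it follows from (8) that

$$
|D|\le\int\frac\lambda{e^\lambda+1}\,(1+e^{-\lambda})\,d\theta^-\le\sqrt{3K/4}\;(1-c).\qquad∎
$$

### C. Bounds from the Other Sampling Rates

**Lemma 14.**

*(i) For every $\eta\in[0,1)$,*

$$
(1-\eta)^2D^2\le e^{-\eta\min\Lambda}\,\kappa_0\Big(\frac{17}4-2m\Big)(t-c).
$$

*(ii) If $\Lambda\subseteq[0,L]$, then $D^2\le L(t-c)$.*

*(iii) If $\Lambda\subseteq[0,1]$ and $D\ge0$, then $D^2\le(t-c)/3$.*

*Proof.* Let $\psi(x)=(x-x^2)e^{-x}$. Its critical points are $(3\mp\sqrt5)/2$, where it takes the values $0.1611\ldots$ and $-0.3090\ldots$. It vanishes at zero and at infinity, so

$$
-\tfrac5{16}\le\psi(x)\le\tfrac16\qquad(x\ge0). \tag{9}
$$

In each part the differentiated integrands are bounded, so we may differentiate under the integral sign.

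(i) Put $H(u)=t-F(\eta+(1-\eta)e^u)\ge0$. Then $H(0)=t-c$ and $H'(0)=(1-\eta)D$. By (9),

$$
H''(u)=\int e^{-\eta\lambda}\,\psi\big(\lambda(1-\eta)e^u\big)\,d\theta\le e^{-\eta\min\Lambda}\Big(\frac m6+\frac{5(1-m)}{16}\Big).
$$

The claim follows from Lemma 12 and the inequality

$$
\frac m3+\frac{5(1-m)}8\le\kappa_0\Big(\frac{17}4-2m\Big).
$$

Both sides of the latter are affine in $m$, and it holds at $m=0$ and $m=1$ because $\kappa_0>0.15$.

(ii) Put $H(u)=t-F((1+u)^2)\ge0$, so that $H'(0)=2D$. With $x=\lambda(1+u)^2$,

$$
H''(u)=\int2\lambda(1-2x)e^{-x}\,d\theta\le2L,
$$

since $|(1-2x)e^{-x}|\le1$ for $x\ge0$. Now apply Lemma 12.

(iii) Use the function $H$ of part (i) with $\eta=0$. For $u\le0$ the argument of $\psi$ lies in $[0,1]$, where $0\le\psi\le1/6$. Hence $H''\le1/6$ on $(-\infty,0]$, and the one-sided form of Lemma 12 applies. ∎

## Appendix B: Proof of Theorem 6

If $t=1$, then $Q=1-c^2$ and the theorem is Lemma 13(ii). It remains to prove strict inequality when $t<1$. Suppose, for a contradiction, that

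$$
t<1\qquad\text{and}\qquad D^2\ge KQ. \tag{10}
$$

Define

$$
w=\frac{1-t}t\cdot\frac{1+c}{1-c},\qquad R=1+c+w .
$$

We have $(t-c)(1/t-c)=(1-c)^2-c(1-t)^2/t$ and $1/t-c=(1-c)+(1-t)/t$. These give two expressions for $Q$:

$$
Q=1-c^2-(1-t)\,cw=(t-c)R. \tag{11}
$$

We use the first to bound $R$ from below, and the second to bound it from above.

### A. Lower Bounds on $R$

Suppose first that $D\ge0$, or that $\Lambda$ lies above $I$. By (10), (11) and Lemma 13(iii),

$$
(1-t)\,cw\ge1-\frac{(1+t)^2}4=\frac{(1-t)(3+t)}4 .
$$

Hence $cw\ge(3+t)/4$, and in particular $c>0$. Since $t>c$,

$$
R>\frac54+c+\frac3{4c}. \tag{12}
$$

Moreover $w<(1+c)/t$, because $1-t<1-c$. Therefore $t(3+t)<4c(1+c)\le2c(3+2c)$, which implies

$$
t<2c. \tag{13}
$$

Suppose instead that $D<0$ and $\Lambda$ does not lie above $I$. By (10), (11) and Lemma 13(iv),

$$
(1-t)\,cw\ge1-c^2-\tfrac34(1-c)^2=(1-c)\,\frac{1+7c}4 .
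$$

Since $1-c>1-t$, we get $cw>(1+7c)/4$. Again $c>0$, and

$$
R>\frac{11}4+c+\frac1{4c}. \tag{14}
$$

### B. Upper Bounds on $R$

By (10) and (11),

$$
R\le\frac{D^2}{K(t-c)}. \tag{15}
$$

As $\Lambda$ is regular, there are three cases. In each we use the inequality $\alpha x+\beta/x\ge2\sqrt{\alpha\beta}$ for positive $\alpha,\beta,x$.

*Case 1: $\Lambda$ meets $I$.* Here $K\ge\kappa_0$. Lemma 14(i) with $\eta=0$, together with (15) and $m\ge c$, gives

$$
R+2c\le\frac{17}4 .
$$

If $D\ge0$, then (12) gives $R+2c>\frac54+3c+\frac3{4c}\ge\frac{17}4$. If $D<0$, then (14) gives $R+2c>\frac{11}4+\sqrt3>\frac{17}4$. Both are contradictions.

*Case 2: $\Lambda$ lies below $I$.* Let $L=\max\Lambda$, so that $0<L<\frac12\ln3$ and $K=\varphi(L)$. By (15) and Lemma 14(ii),

$$
R\le\frac{e^{2L}-1}L. \tag{16}
$$

The right side increases with $L$, so $R<4/\ln3<3.65$. If $D<0$, this contradicts (14), which gives $R>15/4$.

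Now let $D\ge0$. If $L\le1/3$, then (16) gives $R\le3(e^{2/3}-1)$. If $L>1/3$, then $K\ge\varphi(1/3)$, and (15) with Lemma 14(iii) gives

$$
R\le\frac1{3\varphi(1/3)}=3(e^{2/3}-1).
$$

Either way $R<2.85$. This contradicts (12), which gives $R>\frac54+\sqrt3>2.98$.

*Case 3: $\Lambda$ lies above $I$.* Let $L=\min\Lambda>\ln3$ and $q=e^{-L}$. Then $K=\varphi(L)\ge L^2q^2$ and $0<c\le qm$.

Choose $\eta$ with $(1-\eta)L=\ln3$. Then $e^{-\eta L}=3q$ and $(1-\eta)^2=8\kappa_0/L^2$. By (15) and Lemma 14(i),

$$
qR\le\frac38\Big(\frac{17}4-2m\Big)=\frac{51}{32}-\frac34m. \tag{17}
$$

On the other hand, (12) and (13) hold in this case for either sign of $D$. By Lemma 13(i) and (13), $m<\frac12+c\le\frac12+q$. Hence (12) gives

$$
qR>\frac54q+\frac{3q}{4c}\ge\frac54\Big(m-\frac12\Big)+\frac3{4m}. \tag{18}
$$

Together, (17) and (18) yield

$$
2m+\frac3{4m}<\frac{71}{32}<2.22 .
$$

But the left side is at least $\sqrt6>2.44$.

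Each case contradicts (10). Hence $D^2<KQ$ whenever $t<1$, which completes the proof. ∎
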